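\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{subsection}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\ff}{\mathfrak f}
\newcommand{\ep}{\epsilon}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title{On regular and log smooth local models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the local models of Shimura varieties which are regular, and those which are log smooth, for all reductive groups, all parahoric levels and all primes. Beyond the smooth and semi-stable models of He--Pappas--Rapoport there are exactly eight families of regular models, while every log smooth model is a product of smooth and semi-stable ones. For unramified simply laced groups we determine the regular locus of every local model in terms of the coweight polytope. The proofs use divisor classes, fixed points of tori and root curves.
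\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The singularities of a Shimura variety with parahoric level at $p$ are described by its local model, a degeneration of a flag variety to a union of affine Schubert varieties. He--Pappas--Rapoport \cite{HPR} determined when the local model is smooth and when it is semi-stable, for odd $p$ and tamely ramified groups with absolutely simple factors. Their proof uses work of Haines--Richarz \cite{HR} on smooth Schubert varieties in twisted affine Grassmannians. The smooth locus of these Schubert varieties was later found by Besson--Hong \cite{BH} and Pappas--Zhou \cite{PZ}.

Applications usually require less than semi-stability. Arithmetic intersection theory needs a regular model, and for the comparison theorems of $p$-adic Hodge theory a log smooth model suffices. Such models have been constructed in many cases by blowing up, see \cite{PaZa,YZZ} and the references there. In this paper we decide when the local model itself has either property, with no hypothesis on the group or on $p$.

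Both properties are insensitive to unramified base change, so let $F$ be a finite extension of $\breve{\mathbb Q}_p$. Let $G$ be a connected reductive group over $F$, let $\mu$ be a conjugacy class of minuscule cocharacters with reflex field $E$, and let $\ff$ be a facet of the building. We write $M$ for the local model over $O_E$ \cite{SW,AGLR}. By the \emph{factors} of $(G,\mu,\ff)$ we mean the triples given by the simple factors of $G_{\rm ad}$ on which $\mu$ is non-trivial.

A factor has group $\Res_{F'/F}H$ with $H$ absolutely simple. Its cocharacter has a component $\mu_\varphi$ for each $F$-embedding $\varphi$ of $F'$. Let $\Psi$ be the set of $\varphi$ with $\mu_\varphi\ne1$, and put $e=|\Psi|$. We describe $\ff$ by the set $J$ of its vertices in the affine diagram of the \'echelonnage root system, numbered as in Bourbaki. Consider the following factors, up to isomorphism.
\[
\begin{array}{l|l|c|l|l|l}
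 & H & e & \mu_\varphi & J & \text{equation}\\ \hline
{\rm S1}& \text{split} &1& \text{any} & \text{special} & \text{smooth}\\
{\rm S2}& {}^2\!A_{n-1} &1& \omega_1 & \text{symplectic} & \text{smooth}\\
{\rm S3}& {}^2\!D_{m+1} &1& \omega_{m+1} & \text{special} & \text{smooth}\\ \hline
{\rm N1}& A_{n-1} &1& \omega_1 & |J|=s\ge2 & z_1\cdots z_s=\pi\\
{\rm N2}& A_{n-1};\ C_m,D_m &1& \omega_r;\ \omega_m & \{0,1\} & uv=\pi\\
{\rm N3}& B_m,D_m &1& \omega_1 & \{0,m\} & uv=\pi\\ \hline
{\rm R1}& B_m,\ m\ge2 &1& \omega_1 & \{m\} & \sum_1^m u_iv_i=\pi\\
{\rm R2}& C_m,\ m\ge3 &1& \omega_m & \{1\} & u_1v_1+u_2v_2=\pi\\
{\rm R3}& {}^2\!D_{m+1},\ m\ge2 &1& \omega_1 & \{0\} & \sum_1^m u_iv_i=f_2(z)\\
{\rm R4}& {}^2\!D_{m+1},\ m\ge2 &1& \omega_1 & \{0,m\} & z\sum_1^m u_iv_i=f_2(z)\\
{\rm R5}& {}^2\!A_5 &1& \omega_3 & \{0\} & u_1v_1+u_2v_2=f_2(z)\\
{\rm R6}& A_{n-1} &2& \omega_1 & \{0\} & uv=f_2(z)\\
{\rm R7}& A_{n-1} &2& \omega_1 & \{0,1\} & uvz=f_2(zw)\\
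{\rm R8}& A_1 &3& \omega_1 & \{0\} & uv=f_3(z)
\end{array}
\]
In R6--R8 we also require $[F':F]=e[E:F]$. A special vertex of a ramified unitary group is called \emph{symplectic} if the longest relative roots are roots of its reductive quotient. This is automatic for $n$ even, and selects one of the two classes for $n$ odd. The last column gives the singularity along the closed stratum, up to smooth equivalence. There $\pi$ is a uniformizer of $E$, $f_i$ is an Eisenstein polynomial of degree $i$ over $O_E$, and $w=1$ in R7 if $n=2$.

\begin{thm}\label{thm:reg}
The local model $M$ is regular if and only if all factors are of type {\rm S}, with at most one exception, which is of type {\rm N} or {\rm R} and has the same reflex field as $(G,\mu)$.
\end{thm}

We call $M$ \emph{toroidal} if, for some finite extension $E'/E$, the scheme $M\otimes O_{E'}$ is log regular for the log structure defined by its special fibre. This holds if $M$ is log smooth over $O_E$, in particular if it is polystable.

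\begin{thm}\label{thm:tor}
The local model $M$ is toroidal if and only if all factors are of type {\rm S} or {\rm N}. In that case it is a product of base changes of semi-stable schemes, and is log smooth over $O_E$.
\end{thm}

The types S and N are those found in \cite{HPR}. The two theorems therefore reprove the classifications of \cite{HPR}, and show that they remain complete for Weil restrictions, for wild ramification and for $p=2$. Several singularities of type R have been met before: see \cite{PaZa} for quadrics, \cite{CFYu} for paramodular level, and \cite{DP,PR1} for Weil restrictions. The main point of Theorem \ref{thm:reg} is that the list is complete.

For $p>2$, the integral models of Shimura varieties of abelian type in \cite{KPZ} are \'etale locally isomorphic to $M$. Our conditions are thus sufficient for these models, and are necessary whenever the closed Kottwitz--Rapoport stratum is non-empty.

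Our third result is local. Let $\cP$ be the convex hull of the Weyl orbit of $\mu$, and fix a point $x\in\ff$ of the reduced apartment.

\begin{thm}\label{thm:locus}
Suppose that $G$ is split over $F$ and simply laced. Let $w$ be $\mu$-admissible, and let $\sigma$ be the smallest face of $\cP$ containing $w(x)-x$. Then $M$ is regular along the stratum of $w$ if and only if $\sigma$ is a simplex. In that case $M$ is smoothly equivalent there to $z_0\cdots z_r=\pi$, where $r=\dim\sigma$.
\end{thm}

This covers all unramified groups of types $A$, $D$, $E$, at every level. For the other groups we do not determine the regular locus of the models which fail to be regular.

The proofs rest on two observations. First, a regular scheme is locally factorial, and comparing the class group of $M$ with its Picard group bounds the number of components of the special fibre. The bound is exactly the `component count property' of \cite{HPR}. Second, the local models of Levi subgroups occur in fixed loci of tori, and so inherit both regularity and log regularity. This is suggested by the use of torus fixed points in \cite{BH} and \cite[\S4]{PZ}. After these reductions three cases remain in Theorem \ref{thm:reg}, which we exclude by counting root curves as in \cite{PZ}. We never use a comparison with equal characteristic, and so wild ramification causes little extra work.

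Sections 2 and 3 develop these tools, and section 4 computes the models in the table. The three theorems are proved in sections 5, 6 and 7, and we end with the example of Hilbert modular varieties.

\section{Divisors and root curves on local models}

\subsection{}\label{sec:facts}
Let $O=O_F$, with residue field $k$, and let $\Gamma_E$ be the absolute Galois group of $E$. Let $\G$ be the parahoric group scheme of $\ff$. Choose a maximal split torus $S$ whose apartment contains $\ff$, with centralizer $T$. Let $X$ be the flag variety of type $\mu$ over $E$, of dimension $d$. Its geometric $T$-fixed points form the set $\Omega$ of cocharacters of $T$ in the class $\mu$. We use the following results of \cite[Theorems 1.2, 6.16, Proposition 4.16]{AGLR} and \cite{GL}.
\begin{enumerate}
\item $M$ is a normal flat projective $\G_{O_E}$-scheme, with generic fibre $X$ and reduced special fibre $M_k$.
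\item The perfection of $M_k$ is, equivariantly, the $\mu$-admissible locus in the Witt vector affine flag variety of $\G$.
\item $M$ is functorial in $(\G,\mu)$, compatibly with (1) and (2). It is the product of the local models of the factors, each base changed to $O_E$.
\end{enumerate}

Assume from now on that $G$ is adjoint. Let $V$ be the apartment, with origin at a special vertex, $\Sigma$ the \'echelonnage root system and $W_0$ its Weyl group. The affine roots are the functions $a=\alpha+j$ with $\alpha\in\Sigma$ and $j\in\Z$. Write $\bar\nu\in V$ for the image of $\nu\in\Omega$ in the Galois coinvariants. We take $\mu\in\Omega$ dominant and put $\lambda=\bar\mu$. The points of $W_0\mu\subset\Omega$ are $E$-rational.

Fix $x\in\ff$. Let $W_\ff$ be its stabilizer in the affine Weyl group and $W_x\subset W_0$ the linear part of $W_\ff$. We label the $S$-fixed point of $M_k$ attached to an admissible element $w$ by $y=w(x)\in V$, and write $\A$ for the set of labels. Signs are chosen so that $\nu\in\Omega$ specializes to $x+\bar\nu$.

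We call $s_ay$ a \emph{folding} of $y$ if $a(x)a(y)\le0$, and a \emph{proper} folding if $a(x)a(y)<0$. By the description of orbit closures through the Bruhat order, $\A$ is the smallest set which contains $x+W_0\lambda$ and is stable under foldings. The $\G_k$-orbits in $M_k$ correspond to the $W_\ff$-orbits in $\A$. There is a unique closed orbit, that of the points with no proper folding. For $\lambda'\in W_0\lambda$ the orbit of $x+\lambda'$ is open, and its closure is a component $C_{\lambda'}$. The components correspond to $W_x\backslash W_0\lambda$. We denote their number by $c$, and put $s=|J|$.

In classical types we use coordinates $\xi_i$ on $V$, with dual basis $\ep_i$. The roots of $B_m$ are $\pm\xi_i\pm\xi_j,\pm\xi_i$, and those of $C_m$ are $\pm\xi_i\pm\xi_j,\pm2\xi_i$. For $e=1$ and $H$ non-split, the pair $(\Sigma,\lambda)$ is
\[
\begin{array}{ll}
({}^2\!A_{2m-1},\omega_r):\ (B_m,\ep_1+\dots+\ep_r), & ({}^2\!D_{m+1},\omega_1):\ (C_m,\ep_1),\\
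({}^2\!A_{2m},\omega_r):\ (C_m,\ep_1+\dots+\ep_r), & ({}^2\!D_{m+1},\omega_{m+1}):\ (C_m,\tfrac12\sum\ep_i),
\end{array}
\]
where $r\le m$. In the rest of this section $G$ is simple and $\mu\neq1$.

\begin{prop}\label{prop:pic}
\begin{enumerate}
\item We have $c\ge s$, with equality if and only if every $W_x$-invariant real function on $W_0\lambda$ is the restriction of an affine function.
\item For every finite $E'/E$, the group $\Pic(M\otimes O_{E'})$ has rank at most $s$.
\item If $M$ is regular, then $c=s$ and $\Gamma_E$ is transitive on $\Psi$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The $W_x$-invariant affine functions form a space of dimension $s$, and $W_0\lambda$ affinely spans $V$.

(2) An Iwahori subgroup acts on $M_k$ through a connected solvable group. It has finitely many orbits, of which at most $s$ are curves. The closures of these curves generate the $1$-cycles modulo rational equivalence \cite[Theorem 1]{FMSS}. So it suffices to show that a line bundle of degree $0$ on all curves in $M_k$ is trivial.

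By specialization it has degree $0$ on all curves in the generic fibre, and so is trivial there. It is thus $\cO(D)$ with $D$ supported on $M_k$. Subtracting a multiple of $M_k$, we may assume that $D$ is effective and misses a component. If $D\ne0$, then by connectedness some curve in $M_k$ meets $D$ without lying in it. This curve has positive degree, a contradiction.

(3) The rank $\rho$ of $\Pic(X)$ is the number of $\Gamma_E$-orbits on $\Psi$, and the class group of $M$ has rank $c-1+\rho$. If $M$ is regular, then $c-1+\rho\le s\le c$.
\end{proof}

By (1), the condition $c=s$ passes from $\ff$ to its faces. The next statement is contained in the classification of the component count property in \cite{HPR}; we include the short count.

\begin{prop}\label{prop:ccp}
For the following pairs $(\Sigma,\lambda)$ one has $c=s$ exactly in the cases shown, up to diagram automorphisms preserving $W_0\lambda$.
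\[
\begin{array}{l|l}
(A_{n-1},\omega_1),\ (A_{n-1},\omega_{n-1}) & \text{any }J\\
(A_{n-1},\omega_r),\ 1<r<n-1;\ \ (D_m,\omega_m);\ \ (B_3,\ep_1+\ep_2+\ep_3) & \{0\},\ \{0,1\}\\
(B_m,\ep_1) & \{0\},\ \{m\},\ \{0,m\}\\
(C_m,\ep_1),\ (D_m,\ep_1) & \{0\},\ \{0,m\}\\
(C_m,\frac12\sum\ep_i) & \{i\},\ \{i,i+1\}\\
E_6,\ E_7 \text{ with }\lambda\text{ minuscule} & \{0\}
\end{array}
\]
\end{prop}

\begin{proof}
In type $A$ we have $W_x=\prod_1^sS_{n_i}$, and $c$ counts the tuples $0\le r_i\le n_i$ with sum $r$. The listed cases are then clear. In any other case the blocks can be merged into two blocks of size at least $2$, for which $c\ge3$.

In types $B$, $C$, $D$, the group $W_x$ is the product of $S_{n_1}\times\dots\times S_{n_{s-1}}$ and $t\le2$ Weyl groups of type $B$ or $D$, all acting on disjoint sets of coordinates. Let $\delta$ of them be of type $D$; these have rank at least $2$. For $\lambda=\ep_1$ we get $c=2(s-1)+t$. For the orbit consisting of all sign vectors we get $c=2^\delta\prod(n_i+1)$. For the half-spin orbit we get $c=2^{\delta-1}\prod(n_i+1)$ if $\delta>0$. If $\delta=0$ and $m\ge5$, we get $c\ge\lfloor\frac12\prod(n_i+1)\rfloor>s$. The case $m=4$ reduces to $\ep_1$ by triality. These formulas give the list.

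In type $E$, at a non-special vertex $x$ the function $\nu\mapsto(\nu,x)\bmod\Z$ is invariant and not constant, so $c>1$. On an edge between special vertices, $c=3$ for $E_6$ and $c=4$ for $E_7$.
\end{proof}

\begin{prop}\label{prop:val}
Let $Y$ be a normal flat projective $\G_{O_E}$-equivariant model of $X$, and let $\nu\in W_0\mu$. Suppose that the orbit of the reduction of $\nu$ is dense in a component $C$ of $Y_k$.
\begin{enumerate}
\item $C$ and $C_{\bar\nu}$ define the same valuation of $E(X)$.
\item If $e=c=1$ and $Y_k$ is irreducible, then $Y=M$.
\item $M$ is the normalization of the closure of $X$ in the product of the local models at the vertices of $\ff$.
\end{enumerate}
In {\rm(1)} and {\rm(2)} one may use the parahoric group scheme of $G_{\rm sc}$ in place of $\G$.
\end{prop}

\begin{proof}
The orbit map of $\nu$ embeds $E(X)$ in the function field of $\G_{O_E}$. Both valuations are restrictions of the valuation along $\G_k$, which proves (1). In (2), $Y$ and $M$ are isomorphic in codimension one and have class group of rank one. So their ample divisors are proportional, and they are the Proj of the same section ring. In (3), the map to the product is injective on points, since $\G(O)$ is the intersection of the parahoric subgroups of the vertices. Hence it is finite. Finally, $G_{\rm sc}$ gives the same orbits on $M_k$.
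\end{proof}

In particular, if $e=1$ and $c=s$, then $M$ is the local model of $(H,\mu_\varphi)$ over $F'$. This follows from (2) at the vertices and from (3) in general. \emph{In this situation we will always assume $F'=F$.}

\begin{prop}\label{prop:curves}
Suppose that the relative root system is reduced, and let $y\in\A$. Then $\dim T_yM_k$ is at least the number of affine roots $a$ with $-1\le a(y)<0$ and $s_ay\in\A$.
\end{prop}

\begin{proof}
Let $U_a$ be the subgroup of the root group which fixes the half-space $a\ge0$. As $U_{a+1}$ fixes $y$, the orbit $U_ay$ is an $S$-stable curve. If $a(x)\ge0$ it lies in the $\G$-orbit of $y$. If $a(x)<0$, the Bruhat decomposition in rank one gives $U_ay\setminus\{y\}\subset U_{-a}s_ay$, which lies in the $\G$-orbit of $s_ay$. So the curve lies in $M_k$. It contributes to $T_yM_k$ a weight which is a positive multiple of the gradient of $a$. The gradients which occur are distinct roots of $\Sigma$.
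\end{proof}

\section{Local models of Levi subgroups}

\subsection{}
Let $L$ be the centralizer of a subtorus $S'\subset S$, and let $\nu\in\Omega$. The $L$-conjugacy class of $\nu$ has a reflex field $E_L\supset E$. Let $M_L$ be its local model at the point $x$, with generic fibre $X_L$ and set of fixed points $\A_L\subset\A$. Functoriality gives a map $\iota:M_L\to M$. It identifies $X_L$ with a connected component of $X^{S'}$. It is injective on the special fibre, because the parahoric subgroup of $L$ is $L(F)\cap\G(O)$. Hence $\iota$ is finite.

Suppose that $M'=M\otimes O_{E'}$ is log regular; we refer to \cite{Kato} for this notion. The components of $M_k$ are unibranch, since perfect Schubert varieties are normal \cite[\S3]{AGLR}. So we may use the Zariski topology. As $M_k$ is reduced, $M'$ is log smooth and remains so after base change. We therefore always assume that $E'$ splits $G$.

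For $y\in M(k)$, let $P_y$ be the monoid of germs at $y$ of effective Cartier divisors on $M'$ supported on $M_k$. Log regularity says that the quotient of $\cO_{M',y}$ by the equations of the non-zero elements of $P_y$ is regular, of dimension $d+1-\operatorname{rk}P_y$. The homomorphisms $P_y\to\mathbb R_{\ge0}$ sending $M_k$ to $1$ form a polytope $\Delta_y$. Its vertices correspond to the components through $y$, and the polytopes of nearby points are its faces. If $\Delta_y$ is a point, then $M$ is smooth at $y$.

\begin{prop}\label{prop:levi}
Let $y\in M_L(k)$.
\begin{enumerate}
\item If $M$ is regular at $y$, then so is $M_L$.
\item If $M$ is toroidal, then so is $M_L$, with the same monoid $P_y$ and the same element $M_k\in P_y$. Each component of $M_{L,k}$ through $y$ lies on the corresponding component of $M_k$.
\end{enumerate}
In both cases, $y$ lies in the closure of no other component of the fixed locus of $S'$ in the generic fibre, taken over $E$ in {\rm(1)} and over $E'$ in {\rm(2)}.
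\end{prop}

\begin{proof}
Choose an $S'$-stable affine neighbourhood of $y$ \cite{Sum}. Its ring is graded by $X^*(S')$, and the fixed scheme $Z$ is cut out by the homogeneous elements of non-zero degree. If homogeneous elements generate the maximal ideal of $y$, then those of non-zero degree among them generate the ideal of $Z$ at $y$, by Krull's intersection theorem. In (1) we apply this to a homogeneous regular system of parameters, and find that $Z$ is regular at $y$.

In (2), each element of a basis of $P_y^{\rm gp}$ has a homogeneous local equation. It is invertible on the generic fibre near $y$, which contains fixed points. So it has degree $0$, and we get a chart of $P_y$ by invariant functions. Choose homogeneous $z_1,\dots,z_r$ lifting parameters of the regular quotient above, and let $r'$ of them have non-zero degree. These cut out $Z$, so
\[
\dim\cO_{Z,y}\ge d+1-r'=(r-r')+\operatorname{rk}P_y .
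\]
The quotient of $\cO_{Z,y}$ by $P_y\setminus\{0\}$ is regular of dimension $r-r'$. The opposite inequality always holds \cite[(2.3)]{Kato}, so $Z$ is log regular at $y$ with chart $P_y$. It is therefore normal, and its log structure is that of its special fibre \cite[(4.1), (11.6)]{Kato}.

In both cases $\cO_{Z,y}$ is a normal domain. So near $y$ the scheme $Z$ is the closure of $X_L$, and the finite birational map $\iota$ onto it is an isomorphism.
\end{proof}

Taking $L=T$, we obtain the following.

\begin{cor}\label{cor:T}
If $M$ is regular, then $\Gamma_E$ is transitive on each fibre of $\Omega\to V$. If $M$ is toroidal, then $\Omega\to V$ is injective, and $M$ is smooth at $x+\bar\nu$ for all $\nu\in\Omega$. \qed
\end{cor}

In the next statement $G$ need not be adjoint, so that it applies to Levi subgroups.

\begin{prop}\label{prop:prod}
$M$ is regular if and only if the local models of its factors are smooth, with at most one exception, which is regular and has reflex field $E$.
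\end{prop}

\begin{proof}
Sufficiency is clear. If $M$ is regular, so is the model $M_i$ of each factor, by flat descent. Since $\dim T_yM_k\le d+1$ for all $y$, at most one $M_i$ is not smooth. If its reflex field is smaller than $E$, then $M\otimes O_E/\pi^2$ is the product of $M_{i,k}$ with a flat $k[\pi]/\pi^2$-scheme which has non-reduced local rings. Its tangent spaces then reach dimension $d+2$, which is impossible.
\end{proof}

\subsection{}
The next two statements are versions of the Levi lemma of Malkin--Ostrik--Vybornov \cite{MOV}. The relation between admissible elements and faces of $\cP$ is studied in \cite{PR2,QYu}.

\begin{prop}\label{prop:slice}
Let $LN$ be a parabolic subgroup with unipotent radical $N$. Suppose $E_L=E$, and let $y\in\A_L$. Let $\U\subset\G$ be a smooth connected subgroup scheme whose generic fibre lies in $N$ and has dimension $d-\dim X_L$. If the stabilizer of $y$ in $\U(k)$ is trivial, then $\U\times M_L\to M$ is an open immersion near $(1,y)$.
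\end{prop}

\begin{proof}
Let $\gamma$ be a cocharacter of $S$ which centralizes $L$ and contracts $N$. In both fibres we have $\lim_{t\to0}\gamma(t)uz=z$ for $u\in\U$ and $z\in M_L$. So every geometric fibre of the map is a coset of the stabilizer in $\U$ of a single point $z$. The map is therefore quasi-finite at $(1,y)$, and by dimensions it is dominant and generically finite. Unipotent groups in characteristic $0$ have no non-trivial finite subgroups, so it is birational. As $M$ is normal, Zariski's main theorem applies.
\end{proof}

\begin{prop}\label{prop:face}
Let $G$ be split and $y\in\A$. Then $y-x\in\cP$. Let $\sigma_y$ be the smallest face containing $y-x$, let $L$ be the Levi subgroup whose coroots are those parallel to $\sigma_y$, and let $\nu$ be a vertex of $\sigma_y$.
\begin{enumerate}
\item If $y=s_ay'$ is a proper folding of $y'\in\A$, then $\sigma_y\supset\sigma_{y'}$, and the coroot of $a$ is parallel to $\sigma_y$.
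\item We have $y\in\A_L$, and $M$ and $M_L$ are smoothly equivalent at $y$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $y=s_ay'$, where $a$ has gradient $\alpha$. If $a(x)=0$, then $y-x=s_\alpha(y'-x)$. If the folding is proper, then $y-x$ lies strictly between $y'-x$ and $s_\alpha(y'-x)$. By induction on the number of foldings, this gives $y-x\in\cP$, statement (1), and $y\in\A_L$.

We may choose the positive roots so that $\nu$ is dominant and $L$ is standard. Let $N$ be generated by the negative roots outside $L$. For a root $\alpha$ of $N$ we have $-1\le\alpha(y-x)\le0$, so $\lfloor\alpha(x)\rfloor-\lfloor\alpha(y)\rfloor\in\{0,1\}$. Let $R$ be the set of those $\alpha$ for which it is $1$. These are the gradients of the affine roots $a$ of $N$ with $a(y)<0\le a(x)$, so $R$ is a closed set of roots.

The root subgroup schemes of $\G$ indexed by $R$ thus form a smooth subgroup $\U$. By the product decomposition of the stabilizer of $y$ in $N(F)$, its stabilizer in $\U(k)$ is trivial. The sum of the $\lfloor\alpha(y)\rfloor$ over the roots of $N$ does not change when $y$ is moved by the affine Weyl group of $L$. Evaluating it at $x+\nu$ gives $|R|=d-\dim X_L$. Now apply Proposition \ref{prop:slice}.
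\end{proof}

\section{The regular models}

In this section $G$ is simple. The non-regular locus of $M$ is closed and $\G(O)$-stable, so regularity can be checked on the closed orbit. The same holds for smoothness. The first proposition uses the matrix models of Pappas--Rapoport \cite{PR1}.

\begin{prop}\label{prop:A}
Let $H=\PGL_n$ and $\mu_\varphi=\omega_1$ for all $\varphi\in\Psi$. Let $\varpi$ be a uniformizer of $F'$. If $e=1$, then $M$ is smoothly equivalent along its closed orbit to $z_1\cdots z_s=\varphi(\varpi)$. If $e\ge2$, then $M$ is regular exactly in cases {\rm R6--R8}.
\end{prop}

\begin{proof}
The facet is a periodic chain of $O_{F'}$-lattices $\Lambda_i$ with successive indices $n_1,\dots,n_s$. Put $f(t)=\prod_{\varphi\in\Psi}(t-\varphi(\varpi))\in O_E[t]$. Let $M^\natural$ classify compatible systems of quotients $Q_i$ of the $\Lambda_i\otimes_OR$, locally free of rank $e$ over $R$, on which $\varpi$ acts with characteristic polynomial $f$. Let $Y$ be the scheme of $s$-tuples of $e\times e$ matrices $A_i$ whose product has characteristic polynomial $f$.

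The chain is a projective module over its hereditary order. So the space of bases of the $Q_i$ is open in a vector bundle over $Y$, and $M^\natural$ is smoothly equivalent to an open subset of $Y$. The $k$-points of $Y$ are nilpotent representations of the cyclic quiver, that is, sums of strings. The open subset consists of those with at most $n_i$ strings beginning at the $i$-th vertex.

Let $\chi_1,\dots,\chi_e$ be the coefficients of the characteristic polynomial, and put $A=\bigoplus A_i$. At a nilpotent point we have $d\chi_j=\pm\Tr(A^{js-1}dA)$. Hence $d\chi_1,\dots,d\chi_j$ are independent if there is a string of length at least $js$, and $d\chi_j=0$ otherwise.

The homomorphisms from a longest string to the whole representation form a space of dimension $e$. So every orbit in $Y_k$ has codimension at least $e$ in the space of matrices, with equality only for single strings, where $Y_k$ is smooth. Thus $Y$ is a flat complete intersection with reduced special fibre, and is normal. Functoriality gives a finite birational map $M\to M^\natural$, which must be an isomorphism. This settles the case $e=1$.

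Let $e\ge2$. Lift a decomposable point of $Y_k$ to matrices with entries $0$ and $1$, and centre the coordinates there. The $e$ equations of $Y$ have linear terms $d\chi_j-a_j$, where the $a_j\in\pi O_E$ are the coefficients of $f$, and $d\chi_e=0$. They are independent if and only if $a_e$ is a uniformizer and there is a string of length at least $(e-1)s$. The condition on $a_e$ says that $[F':F]=e[E:F]$.

The sum of $s$ strings of length $e$ with distinct beginnings is always allowed. For $s\ge2$ this forces $s=e=2$. In that case only the semisimple representation fails, and it is allowed exactly when $n_1,n_2\ge2$. If $s=1$, the partition $(e-2,2)$ excludes $e\ge4$, and $(1,1,1)$ excludes $e=3$, $n\ge3$. These are the only failures.

For the equations in R6 and R8, present $Q_1$ as the cokernel of $\left(\begin{smallmatrix}g(t)&u\\ v&t-z\end{smallmatrix}\right)$, with $g$ monic of degree $e-1$. In R7, normalize $A_1=\mathrm{diag}(1,z)$ and eliminate one entry of $A_2$ using the trace.
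\end{proof}

\begin{prop}\label{prop:exist}
In cases {\rm S1, S3, N2, N3, R1--R5}, and in case {\rm S2} with $n$ even, the model $M$ is as described in the table.
\end{prop}

\begin{proof}
In all these cases $c=s$ by Proposition \ref{prop:ccp}. In the cases S, the vertex is special and $\lambda$ is minuscule for $\Sigma$. So $M_k$ is a single orbit, and it is smooth because it is reduced.

\emph{Cases {\rm N2, N3}.} Let $M_0$ be the smooth model at the vertex $0$. The group $\G_k$ acts on $M_{0,k}$ through a parabolic subgroup $Q$ with $c=2$ orbits. Let $Z$ be the closed one, and let $\nu\in\Omega$ reduce into $Z$. In the big cell around $\nu$, with root coordinates $u_\alpha$, the subscheme $Z$ is given by $\pi=0$ and $u_\alpha=0$ for the roots $\alpha$ not in $Q$. The $\G(O)$-orbit of $\nu$ contains all integral points at which these $u_\alpha$ are divisible by $\pi$. So it reduces densely into the exceptional divisor of $\mathrm{Bl}_ZM_0$.

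By Proposition \ref{prop:val}, the map $g:M\to M_0$ has a single exceptional divisor $D$, whose valuation is $\mathrm{ord}_Z$. Some divisor $-aD$ is therefore $g$-ample, and $a>0$ because $g$ is not an isomorphism. Then
\[
M=\mathrm{Proj}\bigoplus_jg_*\cO(-jaD)=\mathrm{Proj}\bigoplus_j\mathcal I_Z^{ja}=\mathrm{Bl}_ZM_0 ,
\]
which is semi-stable with two components.

\emph{Cases {\rm R1, R3}.} The vertex is the stabilizer of the maximal lattice $\Lambda$ with quadratic form $q=\sum_1^mz_iz_{-i}+q_0$. Here $q_0=\pi z_0^2$ in R1. In R3, $q_0=z_0^2+a_1z_0z_0'+a_2z_0'^2$ is the norm form of the splitting field, with $t^2+a_1t+a_2$ Eisenstein. Let $Y\subset\PP(\Lambda)$ be the quadric. Its special fibre is an irreducible cone over a smooth quadric. At the apex $Y$ has the equation in the table, so $Y$ is regular. The integral Eichler transformations act transitively on the chart $z_1\ne0$ of $Y_k$. Hence $Y=M$ by Proposition \ref{prop:val}(2).

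\emph{Case {\rm R4}.} The second vertex is given by the maximal lattice for $q/\pi$ with homogeneous coordinates $(\pi z_i,z_{-i},z_0,\pi z_0')$, $i>0$. By Proposition \ref{prop:val}(3), $M$ is the normalization of the blow-up of $Y$ in the ideal $(\pi,z_{-1},\dots,z_{-m},z_0)$. The centre is $\PP^m_k$, so this blow-up is regular. Setting $z_0'=1$ and $z_{-i}=z_0v_i$ gives the equation.

\emph{Case {\rm R2}.} Here $x=(\frac12,0,\dots,0)$. The point $y=(\frac12,0,\frac12,\dots,\frac12)$ is a folding of $x+\lambda$ and lies on the closed orbit. The face $\sigma_y$ is a square, and Proposition \ref{prop:face} reduces us to R1 with $m=2$.

\emph{Case {\rm R5}.} Take $x=0$. The point $y=\ep_1$ is a folding of $\lambda=(1,1,1)$ and lies on the closed orbit. Let $L$ centralize $\ep_1$. Then $L_{\rm ad}$ has type ${}^2\!A_3={}^2\!D_3$, we have $y\in\A_L$ and $E_L=F$, and $M_L$ is of type R3 with $m=2$.

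Let $\tilde F$ be the splitting field, and let $N$ be generated by the roots which are negative on $\ep_1$. The integral points of $N$ form a central extension of $O_{\tilde F}^4$ by $O$. Let $\U$ be the preimage of $O^4$. It has dimension $5=d-\dim X_L$. The five roots of $N$ take the value $-1$ at $y$, so the stabilizer of $y$ in $\U(k)$ is trivial. Proposition \ref{prop:slice} concludes the proof.
\end{proof}

The smoothness in the next statement is due to Richarz \cite[Proposition 4.16]{Arz} for odd $p$ and to Yang \cite{Yang} for $p=2$. The proof below treats all $p$ at once.

\begin{prop}\label{prop:odd}
Let $G$ be of type ${}^2\!A_{2m}$ with $\mu=\omega_1$. Then $M$ is regular if and only if $\ff$ is a symplectic vertex, and in that case $M$ is smooth.
\end{prop}

\begin{proof}
The field $E$ is the quadratic splitting field. Let $\Lambda$ be the $O_E$-lattice with basis $b_{-m},\dots,b_m$ and hermitian form
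\[
q(z)=z_0\bar z_0+\sum_{i>0}\Tr(\eta z_i\bar z_{-i}),\qquad \eta=\frac1{\pi-\bar\pi}\quad\text{or}\quad\eta=\frac\pi{\pi-\bar\pi}.
\]
In both cases $\Tr(\eta O_E)=O$ and $\eta^{-1}\in O_E$. An element of the root group with $b_1\mapsto b_1+ub_0+vb_{-1}$ satisfies $u\bar u+\Tr(\eta\bar v)=0$, and preserves $\Lambda$ if and only if $v\in O_E$. The Bruhat--Tits filtration is given by the valuation of $v$, so the two lattices give the two classes of special vertices. We can have $u=0$ with $v$ a unit only for the first $\eta$. Hence the first vertex is the symplectic one.

For the first $\eta$, the orbit of $b_1$ contains vectors with $z_1=1$ and arbitrary integral $z_j$ for $j\ne\pm1$. Since $\Tr(\eta)=0$, the coordinate $z_{-1}$ may be changed by any element of $O$. So the orbit is dense in $\PP(\Lambda)_k$, and $M=\PP(\Lambda)$ by Proposition \ref{prop:val}(2).

Now suppose that $M$ is regular. The $E$-point $[b_0]$ specializes to $x$, which lies on the closed orbit. A regular scheme is smooth along its sections, so $M$ is smooth. Thus $s=c=1$, and $x$ is special by Proposition \ref{prop:ccp}. It remains to exclude the second vertex, and by Proposition \ref{prop:levi} we may assume $m=1$.

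The bundle $\cO(1)$ extends to an ample line bundle $\mathcal L$ on $M$ with $\mathcal L^2=1$. So every effective divisor of $\mathcal L$ on the surface $M_k$ is prime. For the second $\eta$, the form $q$ reduces to $z_0^2+z_1z_{-1}$. Compute on $\G_k$, using Proposition \ref{prop:val}(1). After a common scaling, $z_1,z_0,z_{-1}$ restrict to non-zero sections of $\mathcal L$ on $M_k$, with $z_1z_{-1}=-z_0^2$ and $z_0/z_1$ not constant. But this equation forces the three prime divisors to coincide, a contradiction.
\end{proof}

\section{The classification of regular models}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
By Proposition \ref{prop:prod} and section 4, it remains to show that a regular $M$ with $G$ simple and $\mu\ne1$ appears in the table. By Proposition \ref{prop:pic}, $c=s$ and $\Gamma_E$ is transitive on $\Psi$.

\emph{Step 1: $e\ge2$.} We have $\Omega=\prod_{\varphi\in\Psi}\Omega_\varphi$, and all $\Omega_\varphi$ have the same image $\overline\Omega$ in $V$. For $\nu=(\nu_\varphi)$, the multiset of the $\bar\nu_\varphi$ depends only on the $\Gamma_E$-orbit of $\nu$. By Corollary \ref{cor:T} it is therefore determined by its sum. In particular, two different pairs of elements of $\overline\Omega$ have different sums.

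If $H$ is not split this fails, as $\overline\Omega=-\overline\Omega$ has at least three elements. If $H$ is split, it fails whenever $\mu_\varphi$ pairs to $1$ with two orthogonal long roots. This leaves only $(A_{n-1},\omega_1)$ and its dual, and Proposition \ref{prop:A} applies.

From now on $e=1$, and we may assume $F'=F$.

\emph{Step 2: $H$ split.} The only cases of Proposition \ref{prop:ccp} missing from the table have type $C_m$, with $J=\{i\}$ for $2\le i\le m-2$, or $J=\{i,i+1\}$ for $1\le i\le m-2$. Passing to a Levi subgroup, we reduce to
\begin{enumerate}
\item[(a)] $C_4$ with $x=(\frac12,\frac12,0,0)$ and $d=10$,
\item[(b)] $C_3$ with $x=(\frac12,\frac14,0)$ and $d=6$.
\end{enumerate}

\emph{Step 3: $H$ non-split.} For ${}^2\!E_6$, the group $\Gamma_E$ acts trivially on $\Omega$ and three elements map to $0$. This contradicts Corollary \ref{cor:T}.

A triality group has a Levi subgroup with adjoint group $\Res_{F_3/F}\PGL_2$, where $F_3/F$ is cubic. Some $\nu\in\Omega$ is non-trivial at exactly two of its embeddings. Since $2\nmid3$, this contradicts Propositions \ref{prop:levi} and \ref{prop:A}.

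Consider $({}^2\!A_{n-1},\omega_r)$ with $2\le r\le m=\lfloor n/2\rfloor$. The fibre of $\Omega$ over $\ep_1+\dots+\ep_{r-2j}$ has at least $\binom{m-r+2j}{j}$ elements. The group $\Gamma_E$ acts through a group of order at most $2$, and acts trivially unless $n=2r$. Taking $j=1$ gives $n=2r$, and taking $j=2$ gives $r\le3$. The case $r=2$ is $({}^2\!D_3,\omega_1)$. For $r=3$, Proposition \ref{prop:ccp} leaves R5 and the edge $\{0,1\}$, which is
\begin{enumerate}
\item[(c)] $\Sigma=B_3$ with $\lambda=(1,1,1)$, $x=(\frac12,0,0)$ and $d=9$.
\end{enumerate}

For $({}^2\!D_{m+1},\omega_1)$, Proposition \ref{prop:ccp} leaves R3 and R4. The case $({}^2\!A_{2m},\omega_1)$ is Proposition \ref{prop:odd}.

For $({}^2\!A_{2m-1},\omega_1)$ and $({}^2\!D_{m+1},\omega_{m+1})$ we have $E\ne F$. A short root $\alpha\in\Sigma$ defines a Levi subgroup with adjoint group $\PGL_2$ over $F$. Choose $\nu$ non-trivial on it. If $\alpha(x)\notin\Z$, then $M_L$ has a non-smooth factor with reflex field $F\ne E_L$, contrary to Proposition \ref{prop:prod}. So all short roots are integral at $x$, and $x$ is special. This gives S2 and S3.

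\emph{Step 4.} In cases (a)--(c) we show that $x\in\A$ and $\dim T_xM_k>d+1$, using Proposition \ref{prop:curves}.

In type $C$, a pair of coordinates $(\frac12,0)+\frac12(\pm1,\pm1)$ folds to $(\frac12,0)$, and a coordinate $\frac14\pm\frac12$ folds to $\frac14$. In (a), the set $\A$ thus contains $x$ and the $16$ points $x+\frac12(\pm\ep_i\pm\ep_j)$ with $i\le2<j$.

In (b), it contains $x$ and the six points $x+\frac12(\pm\ep_1\pm\ep_3)$ and $x\pm\frac12\ep_2$. Folding $(0,\frac14,\frac12)$ in the walls $\xi_1=\xi_2$ and $\xi_2=\xi_3$, in either order, gives $(\frac14,\frac12,0)$ and $(\frac12,0,\frac14)$. This makes $8$ points.

In (c), the first coordinate $\frac12\pm1$ folds to $\frac12$, and the last two coordinates $(\pm1,\pm1)$ fold to $(0,0)$. So $\A$ contains $x$ and the six points $x\pm\ep_1$ and $x\pm\ep_2\pm\ep_3$. The points $x\pm\ep_1$ fold to the eight points $x+\frac12(\pm\ep_1\pm\ep_j)$, $j=2,3$. This makes $14$ points.

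Each point counted is $s_ax$ for an affine root with $-1\le a(x)<0$. As $16>11$, $8>7$ and $14>10$, none of these models is regular.
\end{proof}

\section{The classification of log smooth models}

\begin{proof}[Proof of Theorem \ref{thm:tor}]
Sufficiency follows from section 4. Conversely, let $M$ be toroidal. By Proposition \ref{prop:levi} we may assume that $G$ is simple and $\mu\neq1$.

\emph{Step 1: Reduction to minuscule $\lambda$.} By Corollary \ref{cor:T}, the map $\Omega\to V$ is injective. Suppose $e\ge2$. Choose Galois conjugate long absolute roots $\alpha,\alpha'$ belonging to two different embeddings in $\Psi$, and $\nu\in\Omega$ pairing to $1$ with both. Then $\nu-\alpha^\vee$ and $\nu-\alpha'^\vee$ have the same image, a contradiction. So $e=1$.

For $({}^2\!D_{m+1},\omega_1)$ and for triality, two elements of $\Omega$ map to $0$. Together with the counts in section 5, this shows that a non-split $(H,\mu)$ is $({}^2\!A_{n-1},\omega_1)$ or $({}^2\!D_{m+1},\omega_{m+1})$. For odd $n$, Corollary \ref{cor:T} shows that $M$ is smooth at $x$, and Proposition \ref{prop:odd} gives S2. In the remaining cases $\lambda$ is minuscule for $\Sigma$.

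\emph{Step 2: The polytope.} Let $\Delta$ be the polytope at a point of the closed orbit, and let $[\lambda']$ be the vertex given by $C_{\lambda'}$. A divisor supported on $M_k$ which is Cartier along the closed orbit is Cartier everywhere, and it is not ample. So Proposition \ref{prop:pic}(2) gives $\dim\Delta\le s-1$.

By Proposition \ref{prop:levi}, the polytope $\Delta_L$ of each $M_L$ is a face of $\Delta$, compatibly with the labels of the vertices. If $\langle\lambda',\alpha\rangle=1$ and $\alpha(x)\notin\Z$, the Levi subgroup of $\alpha$ gives a nodal curve. Hence:
\begin{itemize}
\item[$(*)$] if two elements of $W_0\lambda$ are related by a reflection, their vertices are equal or are joined by an edge of $\Delta$, according as the root is integral at $x$ or not.
\end{itemize}

Let $\phi$ be a $W_x$-invariant function on $W_0\lambda$. We claim that
\[
\phi(\lambda')-\phi(s_\alpha\lambda')=\phi(s_\beta\lambda')-\phi(s_\alpha s_\beta\lambda')\tag{$**$}
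\]
whenever $\alpha,\beta$ are orthogonal long roots pairing to $1$ with $\lambda'$.

If $\Sigma$ is $B_m$ or $C_m$, then $\alpha,\beta$ span a Levi subsystem of type $B_2$, and any two of the four weights are related by a reflection. By $(*)$, any two vertices of $\Delta_L$ are adjacent. As $\dim\Delta_L\le2$, it is a simplex. So $c=s$ for $L$, and $(**)$ follows from Proposition \ref{prop:pic}(1).

Let $\Sigma$ be simply laced. If $\alpha(x)$ or $\beta(x)$ is an integer, then $(**)$ is clear, so suppose that neither is. The roots not orthogonal to $\alpha$ span a $W_0$-stable subspace, so one of them is not orthogonal to $\beta$. With $\alpha$ and $\beta$ it spans a subsystem $D_3$, in which we may take $\lambda'=\ep_1$ and $\alpha,\beta=\xi_1\pm\xi_2$.

The Levi subgroup of $\alpha,\beta$ gives a product of two nodal curves. So $[\pm\ep_1],[\pm\ep_2]$ span a quadrilateral face of $\Delta$, in which $[\ep_1]$ and $[-\ep_1]$ are opposite. Neither of $[\pm\ep_3]$ is one of these four vertices, since by $(*)$ a diagonal would then be an edge. So $\xi_1\pm\xi_3$ are not integral at $x$, and $[\pm\ep_1],[\pm\ep_3]$ span a second quadrilateral face with the same diagonal. This is impossible, and $(**)$ follows.

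\emph{Step 3: $c=s$.} We show that $(**)$ makes $\phi$ affine. This is clear for the cross-polytope of $B_m$ and the cube of $C_m$. Let $\Sigma$ be simply laced, and let $\alpha$ be the highest root, with stabilizer $W'$.

If $\langle\nu,\alpha\rangle=1$, then $\langle\nu,\gamma\rangle\ge0$ for each simple root $\gamma$ not orthogonal to $\alpha$, because $\alpha-\gamma$ is a root or zero. So a $W'$-dominant $\nu\in W_0\lambda$ with $\langle\nu,\alpha\rangle=1$ is dominant. Hence $W'$ is transitive on the weights pairing to $1$ with $\alpha$. By $(**)$, the difference $\phi(\nu)-\phi(\nu-\alpha^\vee)$ does not depend on such a $\nu$. By conjugation this holds for every root.

Subtract from $\phi$ the linear function which takes these values on the simple coroots. The result is invariant under the simple reflections, hence constant. So $c=s$ by Proposition \ref{prop:pic}(1).

\emph{Step 4.} If $s=1$, then $\Delta$ is a point and $M$ is smooth, hence of type S by Theorem \ref{thm:reg}. Let $s\ge2$. If $H$ is split, Proposition \ref{prop:ccp} leaves the types N, and $C_m$ with $J=\{i,i+1\}$, $1\le i\le m-2$. The latter has a Levi subgroup of type R1, whose model is not smooth and has irreducible special fibre. So it is not toroidal.

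If $H$ is non-split, with splitting field $\tilde F$, then $s=2$ and $\Delta$ is a segment. As $\ff$ is an edge, some short root and some long root are non-integral at $x$. Their Levi subgroups have adjoint groups $\PGL_2$ and $\Res_{\tilde F/F}\PGL_2$. By Proposition \ref{prop:A} they give the nodes $uv=\pi_F$ and $uv=\pi_{\tilde F}$. Both have polytope $\Delta$, so by Proposition \ref{prop:levi} they have the same thickness over $O_{E'}$. This is false.
\end{proof}

\section{The regular locus for simply laced groups}

\subsection{}\label{sec:drinfeld}
We first describe the case $(A_r,\omega_1)$, in which $\cP$ is a simplex. Let $y\in\A$ with $\sigma_y=\cP$, and use coordinates for $\mathrm{GL}_{r+1}$. Then $y_i=x_i+g_i$ with $g_i>0$ and $\sum g_i=1$, and modulo $\Z$ the $y_i$ are a permutation of the $x_i$. So the $x_i$ are distinct in $\mathbb R/\Z$, and each is moved to the next one.

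Thus $x$ and $y$ lie in the same open alcove, $y$ is the closed orbit, and the equation at $y$ is $z_0\cdots z_r=\pi$. The reflections of $y$ in the $r+1$ walls of the alcove lie in $\A$; they are the other ends of the $r+1$ one-dimensional orbits. Each of them replaces two consecutive numbers $(g_i,g_{i+1})$ by $(g_i+g_{i+1},0)$. So their faces are the $r+1$ facets of $\cP$.

\begin{proof}[Proof of Theorem \ref{thm:locus}]
If $\sigma_y$ is a simplex, apply Proposition \ref{prop:face} and \S\ref{sec:drinfeld}. Conversely, let $M$ be regular at $y$. We use induction on the semisimple rank $n$, and for fixed $G$ descending induction on $|y-x|$.

Suppose first that $y\in\A_L$ for a proper Levi subgroup $L$. By Proposition \ref{prop:levi} and induction, $y-x$ lies in a simplex whose vertices $\nu_0,\dots,\nu_r\in W_0\lambda$ differ pairwise by coroots. Give all coroots square length $2$. Distinct elements of $W_0\lambda$ then have inner product at most $(\lambda,\lambda)-1$, with equality among the $\nu_i$. So the functional $\sum\nu_i$ is maximal on $W_0\lambda$ exactly at the $\nu_i$. The simplex is thus a face of $\cP$, and we are done.

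Now suppose that $y$ lies in no such $\A_L$. Then $\sigma_y=\cP$ and $\dim\cP=n$. We assume that $\cP$ is not a simplex and derive a contradiction. By Proposition \ref{prop:face}(2), a folding of a point $v$ lies in some $\A_L$ with $L$ of semisimple rank at most $\dim\sigma_v+1$.

Call $v\in\A$ a \emph{neighbour} if $y=s_av$ is a proper folding of $v$. Neighbours exist. For a neighbour $v$ we have $|v-x|>|y-x|$, and $M$ is regular at $v$, since $y$ lies in the closure of its orbit. So $\sigma_v$ is a simplex. By our assumption on $y$ it is a facet of $\cP$, and the coroot of $a$ is not parallel to it.

We claim that every facet adjacent to $\sigma_v$ also comes from a neighbour. Let $\varrho$ be a facet of $\sigma_v$. By \S\ref{sec:drinfeld} there is $v'\in\A$ with $\sigma_{v'}=\varrho$ such that $v=s_bv'$ is a proper folding. The coroot of $b$ is parallel to $\sigma_v$, so $s_a,s_b$ generate a dihedral group of order $4$ or $6$.

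Move $x$ and $y$ slightly, off all walls. Then $y,v,v'$ become a chain in a Bruhat interval of length two in this group. Such an interval has a second middle element. Moving back, we get $v''=s_{b'}v'\in\A$ with $b'\ne\pm b$, such that $v''$ is a folding of $v'$ and $y$ is a folding of $v''$.

If either folding were not proper, then $y$ would be $W_\ff$-conjugate to a folding of $v'$. As $\dim\varrho=n-2$, this is excluded. So $v''$ is a neighbour. By Proposition \ref{prop:face}(1), the facet $\sigma_{v''}$ contains $\varrho$ and is parallel to the coroot of $b'$, while $\sigma_v$ is not. This proves the claim.

Hence every facet of $\cP$ comes from a neighbour, and all facets are simplices. Up to conjugacy, the faces of $\cP$ are given by the subdiagrams all of whose components meet the support of $\lambda$. It follows that $\cP$ is the cross-polytope of $(D_n,\ep_1)$ with $n\ge2$, where $D_2=A_1\times A_1$ and $D_3=A_3$.

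If $n=2$, then $M$ is a product of two curves and $y$ is a node of both, so $M$ is not regular at $y$. Let $n\ge3$. The facets correspond to the open orthants, and some open orthant consists of vectors which differ from $y-x$ in every coordinate. But a neighbour differs from $y$ in only two coordinates. This is the required contradiction.
\end{proof}

\subsection{Example: Hilbert modular varieties}
Let $K$ be a totally real field. A prime $\mathfrak p\mid p$ with ramification index $e$ and residue degree $f$ contributes $f$ factors $\Res_{F'/F}\PGL_2$, each with $|\Psi|=[F':F]=e$. The reflex field is $F=\breve{\mathbb Q}_p$.

At maximal level, $M$ is the local model of Deligne--Pappas \cite{DP}. By Theorem \ref{thm:reg} it is regular if and only if $p$ is unramified, or exactly one $\mathfrak p$ ramifies and this prime has $f=1$ and $e\le3$. With Iwahori level at a single prime $\mathfrak p$, it is regular if and only if $f=1$, $e\le2$, and the other primes above $p$ are unramified. For $e=2$ the special fibre then contains the singularity $z(z-uv)=0$. By Theorem \ref{thm:tor}, at any parahoric level $M$ is toroidal if and only if $p$ is unramified in $K$.

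\begin{thebibliography}{AGLR}
\bibitem[AGLR]{AGLR} J. Ansch\"utz, I. Gleason, J. Louren\c co, T. Richarz, \emph{On the $p$-adic theory of local models}, arXiv:2201.01234.
\bibitem[Ar]{Arz} K. Arzdorf, \emph{On local models with special parahoric level structure}, Michigan Math. J. 58 (2009).
\bibitem[BH]{BH} M. Besson, J. Hong, \emph{Smooth locus of twisted affine Schubert varieties and twisted affine Demazure modules}, arXiv:2010.11357.
\bibitem[DP]{DP} P. Deligne, G. Pappas, \emph{Singularit\'es des espaces de modules de Hilbert, en les caract\'eristiques divisant le discriminant}, Compositio Math. 90 (1994).
\bibitem[FMSS]{FMSS} W. Fulton, R. MacPherson, F. Sottile, B. Sturmfels, \emph{Intersection theory on spherical varieties}, J. Algebraic Geom. 4 (1995).
\bibitem[GL]{GL} I. Gleason, J. Louren\c co, \emph{Tubular neighborhoods of local models}, arXiv:2204.05526.
\bibitem[HR]{HR} T. Haines, T. Richarz, \emph{Smoothness of Schubert varieties in twisted affine Grassmannians}, Duke Math. J. 169 (2020).
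\bibitem[HPR]{HPR} X. He, G. Pappas, M. Rapoport, \emph{Good and semi-stable reductions of Shimura varieties}, J. \'Ec. polytech. Math. 7 (2020).
\bibitem[Ka]{Kato} K. Kato, \emph{Toric singularities}, Amer. J. Math. 116 (1994).
\bibitem[KPZ]{KPZ} M. Kisin, G. Pappas, R. Zhou, \emph{Integral models of Shimura varieties with parahoric level structure, II}, arXiv:2409.03689.
\bibitem[MOV]{MOV} A. Malkin, V. Ostrik, M. Vybornov, \emph{The minimal degeneration singularities in the affine Grassmannians}, Duke Math. J. 126 (2005).
\bibitem[PR1]{PR1} G. Pappas, M. Rapoport, \emph{Local models in the ramified case I. The EL-case}, J. Algebraic Geom. 12 (2003).
\bibitem[PR2]{PR2} G. Pappas, M. Rapoport, \emph{Toric schemes and integral models for Shimura varieties with $\Gamma_1(p)$-type level}, arXiv:2602.23245.
\bibitem[PaZa]{PaZa} G. Pappas, I. Zachos, \emph{Regular integral models for Shimura varieties of orthogonal type}, Compositio Math. 158 (2022).
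\bibitem[PZ]{PZ} G. Pappas, R. Zhou, \emph{On the smooth locus of affine Schubert varieties}, arXiv:2312.14827.
\bibitem[SW]{SW} P. Scholze, J. Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Ann. of Math. Studies 207, 2020.
\bibitem[Su]{Sum} H. Sumihiro, \emph{Equivariant completion II}, J. Math. Kyoto Univ. 15 (1975).
\bibitem[Ya]{Yang} J. Yang, \emph{Wildly ramified unitary local models for special parahorics. The odd dimensional case}, arXiv:2406.16774.
\bibitem[YZZ]{YZZ} J. Yang, I. Zachos, Z. Zhao, \emph{On semi-stable integral models for Shimura varieties}, arXiv:2608.07105.
\bibitem[YuC]{CFYu} C.-F. Yu, \emph{Geometry of the Siegel modular threefold with paramodular level structure}, Proc. Amer. Math. Soc. 139 (2011).
\bibitem[YuQ]{QYu} Q. Yu, \emph{On the face map of the admissible set with parahoric level}, arXiv:2605.15657.
\end{thebibliography}

\end{document}
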